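# The triplet branch of the S=1 valence-bond-solid chain is isolated on half of the Brillouin zone

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the infinite $S=1$ valence-bond-solid (AKLT) chain has exactly one level below the energy $5/6$ at every momentum $\pi/2\le|k|\le\pi$, and that this level is a spin triplet. Its dispersion is analytic and is enclosed between explicit bounds. The exact eigenstates overlap the moving hidden domain wall throughout this range, with a weight above $0.96$ at $k=\pi$. The gap is attained only at $k=\pi$ and satisfies $0.35003<\Delta<0.35017$. The proof requires no computer.

## I. Introduction

The best understood example of Haldane's gapped phase [1] is the spin-1 chain of Affleck, Kennedy, Lieb and Tasaki [2],
$$H=\sum_j h_j,\qquad h_j=\tfrac12\,\mathbf S_j\cdot\mathbf S_{j+1}+\tfrac16(\mathbf S_j\cdot\mathbf S_{j+1})^2+\tfrac13 ,$$
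where $h_j$ projects two neighbors onto spin 2. Its valence-bond ground state is known exactly, but its lowest excitations are not.

Arovas, Auerbach and Haldane [3] proposed a single-mode trial state with energy
$$\epsilon_0(k)=\frac{25+15\cos k}{27},$$
and Knabe [4] considered replacing one singlet bond by a triplet. Fáth and Sólyom [5] showed that the two constructions agree and describe a moving domain wall in the hidden order. From rings of up to 16 sites they inferred that the lowest excitations for $|k|\gtrsim\pi/2$ form a discrete triplet branch, with a gap of about $0.350124$. Later variational calculations support this picture [6].

To our knowledge no proof of it has been published. The locality theorem of Haegeman *et al.* [6] and the scattering theory of Bachmann, Dybalski and Naaijkens [7] both assume an isolated branch. Constructions such as Yarotsky's [8] concern weakly coupled spins. The recent proofs of the gap of the Heisenberg chain and of a particle pole in the continuum $O(3)$ model [9] treat other systems. For the gap of the present model, the best lower bound we know is $0.34976$, obtained by Rai *et al.* [10] by semidefinite programming.

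In this paper we prove the existence and uniqueness of the branch on the whole range proposed in Ref. [5]. Let $H(k)$ be the Hamiltonian of the infinite chain at momentum $k$, on the orthogonal complement of the ground state. Let $\mathcal E_k(\delta)$ be the smaller root $E$ of
$$(\epsilon_0(k)-E)(\delta-E)=\tfrac{2}{27}\,\epsilon_0(k).$$

**Theorem.**

(a) *For $\cos k\le0$, the spectrum of $H(k)$ below $5/6$ consists of one eigenvalue $\epsilon(k)$, whose eigenspace is a single spin-1 multiplet. The function $\epsilon$ is real analytic, and*
$$\mathcal E_k\!\left(\frac{29-11\cos k}{27}\right)\le\epsilon(k)\le\min\left\{\mathcal E_k\!\left(\frac{47}{27}\right),\,0.831\right\}.$$

(b) *The squared overlap $Z(k)$ of the exact eigenstate with the triplet-bond state obeys*
$$Z(k)\ge\frac{5/6-\epsilon(k)}{5/6-\epsilon(k)^2/\epsilon_0(k)}>0,\qquad Z(\pi)>0.96 .$$

(c) *For $\cos k\ge0$ one has $H(k)\ge7/12$. The gap $\Delta$ is attained only at $k=\pi$, and*
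$$0.35003<\Delta=\epsilon(\pi)<0.35017 .$$

The upper bounds on energies are variational, of the kind used in Ref. [6]. The main new ingredient is a lower bound on all the remaining states that depends on the momentum. This dependence is essential, because at $k=\pi/2$ the branch lies above $2\Delta$.

We use several known tools. These are the isometric form of the ground state [11], the orthogonal decomposition of excitations of a matrix product state according to their length [12], and the nested projections of the martingale method [13].

The paper is organized as follows. Section II gives an exact expression for $H(k)$. In Sec. III we construct states with two triplet bonds and compute their overlaps. Section IV contains the lower bound. We deduce the properties of the branch in Sec. V and estimate the gap in Sec. VI. Section VII is a summary. All decimal estimates in the proof come from explicitly displayed expressions.

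## II. The Hamiltonian at fixed momentum

Let $s$, $V$ and $D$ be the spaces of spin $1/2$, $1$ and $3/2$. Let $e_a$ be the Cartesian basis of $V$, $\sigma^a$ the Pauli matrices, and $S^a$ the spin matrices on $D$. We need the rotation-covariant isometries
$$U_L\xi=-\tfrac1{\sqrt3}\sum_a\sigma^a\xi\otimes e_a,\qquad U_R\xi=\tfrac1{\sqrt3}\sum_a e_a\otimes\sigma^a\xi\qquad(\xi\in s),$$
$$J_L\xi=-\tfrac2{\sqrt{15}}\sum_aS^a\xi\otimes e_a,\qquad J_R\xi=\tfrac2{\sqrt{15}}\sum_ae_a\otimes S^a\xi\qquad(\xi\in D).$$
Identity factors will be omitted. Both $J_L^*U_R$ on $D\otimes s$ and $J_R^*U_L$ on $s\otimes D$ equal $-4\,\mathbf S\cdot\mathbf s/\sqrt{45}$. Their eigenvalues are
$$\sqrt5/3\ \text{ on spin }1,\qquad -1/\sqrt5\ \text{ on spin }2. \tag{1}$$

We often use the projection rule. If spins $j_1$ and $j_2$ are coupled to $j$, then the compression of $\mathbf S_1$ to that multiplet is the total spin multiplied by
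$$\frac{j(j+1)+j_1(j_1+1)-j_2(j_2+1)}{2j(j+1)}.$$

The states that differ from the ground state only on an interval of $n$ sites form the space $s\otimes V^{\otimes n}\otimes s$. The interval is enlarged by applying $U_L$ or $U_R$ to its end spins. The completed union of these spaces is the ground-state (GNS) Hilbert space $\mathcal H$. For $n=0$, the singlet in $s\otimes s$ is the ground state $\Omega$, and the triplet is Knabe's triplet bond. The map $U_L^*U_R$ on $s\otimes s$ equals $1$ on the singlet and $-1/3$ on the triplet.

For a half chain with sites $1,2,\dots$, repeated use of $V\otimes s=U_Rs\oplus D$ gives the Hilbert space
$$\mathcal H_+=s\oplus\bigoplus_{m\ge0}V^{\otimes m}\otimes D .$$
The factor $D$ marks the rightmost defect, at site $m+1$. We write $H_+=\sum_{j\ge1}h_j$.

On the full chain, let $\mathcal H_{\ge x}\cong s\otimes\mathcal H_+$ consist of the states that differ from $\Omega$ only on sites $\ge x$. Then
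$$\mathcal H_{\ge x}\ominus\mathcal H_{\ge x+1}\cong K:=D\otimes\mathcal H_+ .$$
The eigenvalues of $U_L^*U_R$ show that the projection of a local vector on $\mathcal H_{\ge x}$ tends to a multiple of $\Omega$ as $x\to\infty$. Hence $\Omega^\perp\cong\ell^2(\mathbb Z)\otimes K$. The component $\varphi_x\in K$ of a state has its leftmost defect at $x$.

Set $\alpha=\sqrt{5/6}$ and $\beta=\sqrt{1/6}$. Let $\Pi_L$ and $\Pi_R$ project $D\otimes V$ and $V\otimes D$ onto spin $5/2$. We claim that for $\psi\in\mathcal H_{\ge x}$,
$$\|h_x\psi\|^2=\|\alpha\varphi_{x+1}+\beta J_L^*\varphi_x\|^2+\|\Pi_L\varphi_x\|^2. \tag{2}$$

Indeed, in $s\otimes V_x\otimes V_{x+1}=s\oplus D\oplus(D\otimes V)$ the range of $h_x$ consists of the spin $5/2$ and one combination of the two spins $3/2$. On the summand $D$ the projection rule gives $\langle\mathbf S_x\cdot\mathbf S_{x+1}\rangle=2/3$. The two sites have spin 1 or 2 there, so $\langle h_x\rangle=5/6$. This proves (2) up to a relative phase. To fix the phase, take a triplet bond to the left of $x$. It has $h_x\psi=0$ and $\varphi_{x+1}=-\varphi_x/3\neq0$, while $J_L^*\varphi_x=\sqrt5\,\varphi_x/3$ by (1).

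The mirror image of (2) gives, for $\psi\in\mathcal H_+$ with components $\psi_m\in V^{\otimes m}\otimes D$,
$$\langle\psi,H_+\psi\rangle=\sum_{m\ge1}\Big[\|\alpha\psi_{m-1}+\beta J_R^*\psi_m\|^2+\|\Pi_R\psi_m\|^2+\sum_{j<m}\|h_j\psi_m\|^2\Big]. \tag{3}$$
On the full chain, the bonds to the right of the leftmost defect act on $\varphi_x$ as $H_+$. Fourier transformation of (2) therefore yields
$$H(k)=(\alpha e^{ik}+\beta J_L^*)^*(\alpha e^{ik}+\beta J_L^*)+\Pi_L+H_+\quad\text{on }K. \tag{4}$$

By (3), $H_+$ is a direct sum of finite matrices plus a bounded operator. Vectors with finitely many components thus form a core, and $H$ on $\Omega^\perp$ is the direct integral of the operators (4). It suffices to prove quadratic-form inequalities for such vectors.

We write $\chi\in K$ as $\sum_{m\ge-1}\chi_m$, with
$$\chi_{-1}\in K_{-1}=D\otimes s,\qquad \chi_m\in K_m=D\otimes V^{\otimes m}\otimes D\quad(m\ge0).$$
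Then
$$\langle\chi,H(k)\chi\rangle=B_k(\chi)+\sum_{m\ge1}\Big[\|\alpha e^{ik}\chi_{m-1}+\beta J_L^*\chi_m\|^2+\|\Pi_L\chi_m\|^2\Big]+\langle\chi,H_+\chi\rangle, \tag{5}$$
where
$$B_k(\chi)=\|\alpha e^{ik}\chi_{-1}+\beta J_L^*(\chi_{-1}+\chi_0)\|^2+\|\Pi_L(\chi_{-1}+\chi_0)\|^2 .$$

From now on we fix the total spin $S$ and its $z$ component. For $S=1$, the unit vector $\Phi\in K_{-1}$ is the normalized moving triplet bond. Its energy is $|\alpha e^{ik}+\beta\sqrt5/3|^2=\epsilon_0(k)$, as expected.

## III. Wave functions with two triplet bonds

Let $t$ be an auxiliary spin 1. Define $\Gamma_m:t\otimes s\to D\otimes V^{\otimes m}$ by taking $\Gamma_0$ to be $\sqrt{3/2}$ times the projection onto spin $3/2$, and $\Gamma_{m+1}=\Gamma_mU_L$. Since $U_L^*\,\mathbf s\,U_L=-\mathbf s/3$,
$$N_m:=\Gamma_m^*\Gamma_m=1+\omega_m\,\mathbf t\cdot\mathbf s,\qquad\omega_m=(-1/3)^m .$$
For $m\ge1$, the identity $(\mathbf t\cdot\mathbf s)^2=(1-\mathbf t\cdot\mathbf s)/2$ gives
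$$N_m^{-1}=\frac{1-\omega_m/2-\omega_m\,\mathbf t\cdot\mathbf s}{d_m},\qquad d_m=(1-\omega_m)(1+\omega_m/2).$$

Let $G_m$ project onto the range of $\Gamma_m$, acting as the identity on all later sites. These projections decrease with $m$. We put $F_m=G_{m-1}-G_m$, and note that
$$G_0=1,\qquad F_1=\Pi_L,\qquad h_mG_{m+1}=0.$$

### A. Pair states

For $S\le2$, let $\zeta$ be the unit vector of our sector in $t\otimes(s\otimes D)_1$, where the subscript gives the coupled spin. The projection rule gives $\langle\zeta,\mathbf t\cdot\mathbf s\,\zeta\rangle=\frac12,\frac14,-\frac14$ for $S=0,1,2$. Define unit vectors
$$z_m=\Gamma_m\zeta/\sqrt{n_m}\in K_m,\qquad n_m=1+\omega_m\langle\zeta,\mathbf t\cdot\mathbf s\,\zeta\rangle .$$
For $m\ge1$ they satisfy $\Pi_Lz_m=\Pi_Rz_m=0$ and
$$J_L^*z_m=J_R^*z_m=a_mz_{m-1},\qquad a_m^2=\frac{5n_{m-1}}{9n_m}. \tag{6}$$

For $J_R^*$ this follows from (1). For $J_L^*$, the covariant map $J_L^*\Gamma_1=(2/\sqrt{45})\sum_aS^a\Gamma_0\sigma^a$ vanishes on spin $1/2$. On spin $3/2$ we may replace $\Gamma_0\sigma^a$ by $\frac23S^a\Gamma_0$. Hence $J_L^*\Gamma_1=(\sqrt5/3)\Gamma_0$, which gives (6).

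With $b_m^2=1-a_m^2$ we can thus write, for $\nu=L,R$,
$$J_\nu z_{m-1}=a_mz_m+b_me_m^\nu .$$
Here $e_m^\nu$ is a unit vector orthogonal to $z_m$, with $\Pi_\nu e_m^\nu=0$. Moreover $G_{m-1}e_m^R=e_m^R$. If $b_m=0$ we set $e_m^\nu=0$. For $S\ge3$ all these vectors are taken to be zero.

### B. Overlaps at the second defect

For $x\ge1$, the range of $F_{x+1}$ in $D\otimes V^{\otimes(x+1)}$ is $\Gamma_xN_x^{-1}(t\otimes D)$, with $D\subset s\otimes V_{x+1}$. It contains each spin $j=\frac12,\frac32,\frac52$ once. On these multiplets $F_{x+1}h_xF_{x+1}$ has the eigenvalues
$$p_x(j)=\frac56\Big(1+\frac{3\omega_x\tau}5\Big)\frac{1-\omega_x/2-\omega_x\tau/3}{d_x},\qquad\tau=-\tfrac52,\,-1,\,\tfrac32 . \tag{7}$$

To see this, take a unit vector $\theta\in t\otimes D$ of spin $j$, so that $\tau$ is the value of $\mathbf t\cdot\mathbf S$. The squared norm of $\Gamma_xN_x^{-1}\theta$ is $\rho=\langle\theta,N_x^{-1}\theta\rangle$. This is the last factor in (7), because $\mathbf s$ compresses to $\mathbf S/3$.

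Next, $N_x^{-1}\theta-\rho\theta$ lies in $t\otimes U_Ls$. Therefore
$$h_x\Gamma_xN_x^{-1}\theta=\rho\,\Gamma_{x-1}h_xU_L\theta .$$
The vector $h_xU_L\theta$ has squared norm $5/6$. In it $s$ is coupled with a spin 2 to give $3/2$, so $\mathbf s$ compresses to $-\mathbf S/5$. The mean of $N_{x-1}$ is then $1+3\omega_x\tau/5$, and (7) follows.

In order of increasing $j$,
$$p_1=1,\ \tfrac{19}{20},\ \tfrac7{10};\qquad p_2=\tfrac{175}{228},\ \tfrac{371}{456},\ \tfrac{33}{38}.$$
In general the three values of $\frac65p_x-1$ are
$$-\frac{2\omega_x}{3d_x},\qquad-\frac{4\omega_x-9\omega_x^2}{15d_x},\qquad\frac{4\omega_x}{10+5\omega_x}.$$
Consequently
$$p_3\ge0.82,\qquad p_4\ge0.826,\qquad p_x\ge0.831\quad(x\ge5). \tag{8}$$

### C. Overlaps at the last defect

For $m\ge1$, the range of $G_m$ in our sector of $K_m$ is spanned by $z_m$ and, if $S=1,2,3$, one further unit vector
$$\hat v_m\propto\Gamma_mN_m^{-1}\theta,\qquad\theta\in t\otimes(s\otimes D)_2,\quad\|\theta\|=1 .$$
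This vector is orthogonal to $z_m$.

We repeat the preceding calculation with $\Pi_R$ in place of $h_x$. By (1), $\|\Pi_RU_L\theta\|^2=4/5$, and the two projection factors are now $1/4$ and $-1/6$. The result is
$$q_m:=\|\Pi_R\hat v_m\|^2=\frac45\Big(1+\frac{\omega_m\tau}2\Big)\frac{1-\omega_m/2-\omega_m\tau/4}{d_m},$$
where $\tau=-3,-1,2$ for $S=1,2,3$. In this order,
$$q_1=0.99,\ 0.91,\ 0.64;\qquad q_2=\tfrac{111}{152},\ \tfrac{119}{152},\ \tfrac{16}{19};\qquad0.78\le q_m\le0.83\quad(m\ge3). \tag{9}$$

We also need $\eta_m=|\langle\hat v_m,e_m^R\rangle|$ for $S=1,2$. Choose the phase of $\theta$ so that $\gamma=\langle\theta,\mathbf t\cdot\mathbf s\,\zeta\rangle$ is real. Then $\gamma^2$ is the variance of $\mathbf t\cdot\mathbf s$ in $\zeta$, namely $5/16$ or $9/16$. Inverting the $2\times2$ matrix $N_m$ gives
$$\hat v_m=\Gamma_m(n_m\theta-\omega_m\gamma\zeta)/\sqrt{d_mn_m}.$$
By (1),
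$$\langle J_R^*\hat v_m,z_{m-1}\rangle=\frac{\sqrt5}3\,\frac{\omega_m\gamma\,(\frac95n_m-n_{m-1})}{\sqrt{d_mn_mn_{m-1}}},\qquad\text{so}\qquad\eta_m^2=\frac{\omega_m^2\gamma^2b_m^2}{d_ma_m^2}.$$
For $m=2$ we have $\omega_2^2/d_2=1/76$, and $b_2^2/a_2^2$ is $56/55$ or $8/13$. For $m\ge3$ we have $b_m<a_m$ and $d_m>0.99$. Hence $\eta_m^2<0.005$ for all $m\ge2$, and (9) gives
$$\frac{\eta_m^2}{1-q_m}<0.03\qquad(m\ge2). \tag{10}$$

## IV. A lower bound for the higher-lying states

The threshold will arise as $\frac14+\frac14+\frac13$. The three terms are the energies assigned to the first defect, the second defect, and whatever lies beyond them. The total momentum is needed only for the pair states $z_m$.

Our basic tool, obtained by minimizing over the vector $\xi'$, is
$$\|\sqrt p\,\xi+\sqrt{1-p}\,\xi'\|^2\ge\lambda_p(\mu)\|\xi\|^2-\mu\|\xi'\|^2,\qquad\lambda_p(\mu)=\frac{p\mu}{1-p+\mu}. \tag{11}$$
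The function $\lambda_p(\mu)$ increases with $p$ and with $\mu>0$. For $p=5/6$, the values $\mu=\frac16,\frac14,\frac7{18}$ give $\lambda=\frac5{12},\frac12,\frac7{12}$.

### A. The half chain

We first show that
$$\langle\psi,H_+\psi\rangle\ge\tfrac13\sum_{m\ge0}\|\psi_m\|^2+\tfrac16\|\psi_0\|^2. \tag{12}$$

Write $J=J_R$. For $m\ge2$, apply (11) to the first square in (3), with $\mu=7/18$ on the range of $JJ^*$ and $\mu=1/4$ on its complement. The square is at least
$$\tfrac12\|\psi_{m-1}\|^2+\tfrac1{12}\|J^*\psi_{m-1}\|^2-\tfrac14\|J^*\psi_m\|^2-\tfrac5{36}\|J^{*2}\psi_m\|^2 .$$
For $m=1$ use $\mu=1/4$ throughout. Now sum over $m$, keeping the terms $\|h_{m-1}\psi_m\|^2$ of (3). We obtain (12) provided that
$$\tfrac16(1-JJ^*)+h-\tfrac5{36}J^2J^{*2}\ge0\quad\text{on }V\otimes V\otimes D .$$

This is evident unless the total spin is $3/2$. In that sector $JJ^*=J^2J^{*2}$, and the condition is equivalent to
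$$\tfrac{11}{36}\,J^{*2}(\tfrac16+h)^{-1}J^2\le1 .$$
In $J^2\xi=\frac4{15}\sum e_a\otimes e_b\otimes S^bS^a\xi$, the trace part has weight $1/3$ and the antisymmetric part has weight $2/15$. Thus $J^{*2}hJ^2=8/15$. The left side of the condition is
$$\tfrac{11}{36}\left(\tfrac7{15}\cdot6+\tfrac8{15}\cdot\tfrac67\right)=\tfrac{209}{210},$$
which proves (12).

### B. The first defect

For $\chi\in K$ define
$$g_m=\langle z_m,\chi_m\rangle,\qquad u_m^\nu=\langle e_m^\nu,\chi_m\rangle,\qquad\chi_m^\perp=\chi_m-g_mz_m,$$
$$v_m=G_m\chi_m^\perp,\qquad y_x=\sum_{m\ge x}F_x\chi_m\quad(x\ge1).$$
Since $1-G_m=F_1+\dots+F_m$, we have $\chi_0^\perp=v_0$ and
$$\sum_{m\ge1}\|\chi_m^\perp\|^2=\sum_{m\ge1}\|v_m\|^2+\sum_{x\ge1}\|y_x\|^2. \tag{13}$$
We also abbreviate
$$w_m^L=\alpha e^{ik}g_{m-1}+\beta a_mg_m,\qquad w_m^R=\alpha g_{m-1}+\beta a_mg_m .$$

Split the first square in the sum (5) into its parts along $z_{m-1}$ and orthogonal to it. The former is $|w_m^L+\beta b_mu_m^L|^2$. For the latter, observe that $(1-|z_{m-1}\rangle\langle z_{m-1}|)J_L^*$ is a contraction. It vanishes on $z_m$, on $e_m^L$ and on the range of $\Pi_L$, and these are mutually orthogonal. By (11) with $\mu=1/4$, the orthogonal part is at least
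$$\tfrac12\|\chi_{m-1}^\perp\|^2-\tfrac14\big(\|\chi_m^\perp\|^2-|u_m^L|^2-\|\Pi_L\chi_m\|^2\big).$$
We minimize over $u_m^L$ and use $F_1=\Pi_L$. The sum over $m$ in (5) is then at least
$$\tfrac12\|v_0\|^2+\tfrac14\sum_{m\ge1}\|\chi_m^\perp\|^2+\tfrac54\|y_1\|^2+\sum_{m\ge1}\frac{|w_m^L|^2}{1+\frac23b_m^2}. \tag{14}$$

### C. The second defect

Let $R_x$ project onto $K_{-1}\oplus\dots\oplus K_{x-1}$. It acts only to the right of site $x$. The three projections
$$1-G_{x-1},\qquad G_{x-1}(1-R_{x+1}),\qquad G_{x-1}R_{x+1}$$
sum to one and commute with $h_x$. Inserting them into $\sum_x\|h_x\chi\|^2$ gives
$$\langle\chi,H_+\chi\rangle=T_1+T_2+T_3 .$$

The first term is $T_1=\sum_x\sum_{j>x}\|h_jF_x\chi\|^2$. Applying (12) to the sites beyond $x$, we get
$$T_1\ge\sum_{x\ge1}\Big[\tfrac13\|y_x\|^2+\tfrac16\|F_x\chi_x\|^2\Big]. \tag{15}$$

Because $h_xG_{x+1}=0$, the second term is
$$T_2=\sum_{x\ge1}\|h_x(y_{x+1}+y_x')\|^2,\qquad y_x'=y_x-F_x\chi_x .$$
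On the spin-$j$ part of the range of $F_{x+1}$ we can write $h_x=p+\sqrt{p(1-p)}\,W_j$, with $p=p_x(j)$. Here $W_j$ is an isometry into the range of $F_x$, and it is omitted if $p=1$. It preserves the spin $j$ of $D\otimes V^{\otimes(x+1)}$.

The maps $h_x/\sqrt p$ on these three parts are isometries with orthogonal ranges. Bessel's inequality therefore gives
$$\|h_x(y_{x+1}+y_x')\|^2\ge\sum_j\Big\|\sqrt{p_x(j)}\,y_{x+1}^{(j)}+\sqrt{1-p_x(j)}\,W_j^*y_x'\Big\|^2. \tag{16}$$

Define weights $M_x$ on the range of $F_x$ as follows. The weight $M_2$ equals $0.65$ on spins $1/2$ and $3/2$ of $D\otimes V^{\otimes2}$, and $0.288$ on spin $5/2$. The others are the scalars
$$M_1=1,\qquad M_3=0.24,\qquad M_4=0.218,\qquad M_x=0.2\quad(x\ge5).$$
We apply (11) to (16) with the following values, using (7) and (8).

| $x$ | $j$ | $p_x(j)\ge$ | $\mu$ | $\lambda\ge$ |
|---|---|---|---|---|
| 1 | 1/2, 3/2 | 0.95 | 1 | 0.9 |
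| 1 | 5/2 | 0.7 | 1 | 0.538 |
| 2 | 1/2 | 0.76 | 0.65 | 0.49 |
| 2 | 3/2, 5/2 | 0.813 | 0.288 | 0.49 |
| 3 | all | 0.82 | 0.24 | 0.468 |
| 4 | all | 0.826 | 0.218 | 0.45 |
| $\ge5$ | all | 0.831 | 0.2 | 0.45 |

In each case the negative terms total at most $\langle y_x',M_xy_x'\rangle$. For $x=2$ this uses the fact that spins $5/2$ and $1$ cannot couple to $j=1/2$. The last column is $\frac14+M_{x+1}$. Hence (16) is at least
$$\langle y_{x+1},(\tfrac14+M_{x+1})y_{x+1}\rangle-\langle y_x,M_xy_x\rangle+\langle F_x\chi_x,M_xF_x\chi_x\rangle .$$
The sum over $x$ telescopes. With $c_1=1$, $c_2=0.288$ and $c_x=0.2$ for $x\ge3$, it gives
$$\tfrac54\|y_1\|^2+T_2\ge\sum_{x\ge1}\Big[\tfrac14\|y_x\|^2+c_x\|F_x\chi_x\|^2\Big]. \tag{17}$$

### D. The last defect

Put $f_m=v_m+F_m\chi_m$, so that $G_{m-1}\chi_m=g_mz_m+f_m$. By the mirror image of (2),
$$T_3=\sum_{m\ge1}\Big[\|\alpha(g_{m-1}z_{m-1}+v_{m-1})+\beta J_R^*(g_mz_m+f_m)\|^2+\|\Pi_Rf_m\|^2\Big].$$

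We split the first square as in Sec. IV B, now with $\mu=1/6$. We also add the term $(c_m+\frac16)\|F_m\chi_m\|^2$ supplied by (15) and (17). The $m$th term is then at least
$$|w_m^R+\beta b_mu_m^R|^2+\tfrac16|u_m^R|^2+\tfrac5{12}\|v_{m-1}\|^2+\tfrac16\|v_m\|^2+\langle f_m,A_mf_m\rangle, \tag{18}$$
where
$$A_m=\tfrac76\Pi_R+c_m-(c_m+\tfrac13)|\hat v_m\rangle\langle\hat v_m| .$$

We claim that $A_m\ge\frac16|e_m^R\rangle\langle e_m^R|$. If there is no vector $\hat v_m$, this follows from $c_m\ge1/5$.

Otherwise, dropping the index $m$, write $\hat v=\sqrt{1-q}\,\hat n+\sqrt q\,\hat n'$ with unit vectors $\hat n\in\ker\Pi_R$ and $\hat n'\in\operatorname{Ran}\Pi_R$. Their plane is invariant under $A$, and $A\ge c$ on its orthogonal complement. In the plane,
$$\langle \hat n',A\hat n'\rangle=\tfrac76+c-(c+\tfrac13)q,\qquad\det A=\tfrac76\Big(cq-\frac{1-q}3\Big)-\frac c3 .$$
By (9) both are positive. Their ratio $\langle \hat n,A^{-1}\hat n\rangle$ decreases with $q$. Inserting $q=0.64$, $0.73$ and $0.78$ shows that it is less than $5$, $23$ and $32$ for $m=1$, $m=2$ and $m\ge3$, respectively.

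The vector $e^R$ is orthogonal to $\hat n'$, and $|\langle \hat n,e^R\rangle|^2=\eta^2/(1-q)$. Using (10),
$$\langle e^R,A^{-1}e^R\rangle\le\begin{cases}1+5,&m=1,\\ 5+0.03\cdot32,&m\ge2.\end{cases}$$
Neither number exceeds 6, which proves the claim.

The last term of (18) is thus at least $\frac16|u_m^R|^2$. Minimizing over $u_m^R$ and summing, we obtain
$$T_3+\sum_{m\ge1}(c_m+\tfrac16)\|F_m\chi_m\|^2\ge\tfrac5{12}\|v_0\|^2+\tfrac7{12}\sum_{m\ge1}\|v_m\|^2+\sum_{m\ge1}\frac{|w_m^R|^2}{1+\frac12b_m^2}. \tag{19}$$

### E. The pair amplitudes

Completing the square in $g_m$ gives
$$\frac{|w_m^L|^2}{1+\frac23b_m^2}+\frac{|w_m^R|^2}{1+\frac12b_m^2}+\tfrac16|g_m|^2\ge\ell_m|g_{m-1}|^2, \tag{20}$$
with
$$\ell_m=1+\frac{2-\frac{37}6b_m^2+5b_m^4-10a_m^2\cos k}{18+2b_m^2-5b_m^4}.$$
The quadratic $2-\frac{37}6X+5X^2$ has negative discriminant. Therefore $\ell_m\ge1$ whenever $\cos k\le0$. For $S=1$ we have $a_1^2=25/33$, which gives the stronger bound $\ell_1\ge1-\frac{11}{27}\cos k$.

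Now add (14), (15), (17), (19) and (20), and use (13). Each $\|y_x\|^2$ receives the coefficient $\frac14+\frac14+\frac13$. For $m\ge1$, each $\|v_m\|^2$ receives $\frac14+\frac7{12}$, and each $|g_m|^2$ receives at least $1-\frac16$. All three numbers equal $5/6$. We have proved that, for $\cos k\le0$,
$$\boxed{\ \langle\chi,H(k)\chi\rangle\ge B_k(\chi)+\ell_1|g_0|^2+\tfrac{11}{12}\|v_0\|^2+\tfrac56\sum_{m\ge1}\|\chi_m\|^2 .\ } \tag{21}$$

A weaker estimate holds for every $k$. Applying (11) with $\mu=1/4$ directly in (5), and then using (12), gives
$$\langle\chi,H(k)\chi\rangle\ge B_k(\chi)+\|\chi_0\|^2+\tfrac7{12}\sum_{m\ge1}\|\chi_m\|^2. \tag{22}$$

## V. The triplet branch and its solitonic nature

The space $K_{-1}$ contains only spins 1 and 2. In each of these sectors $K_{-1}\oplus K_0$ is two dimensional. By (1), and because $J_L$ is an isometry, $J_L^*$ is the row $(\sqrt5/3,\,2/3)$ for $S=1$ and $(-1,\,2)/\sqrt5$ for $S=2$, with a suitable choice of phases. Moreover $\Pi_L=0$ in the first case and $\Pi_L=1-J_LJ_L^*$ in the second. Thus
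$$B_k=\Big|\big(\alpha e^{ik}+\tfrac{\sqrt5}3\beta\big)\langle\Phi,\chi\rangle+\tfrac23\beta g_0\Big|^2\qquad(S=1), \tag{23}$$
while for $S=2$ the matrix of $B_k$ is
$$\frac13\begin{pmatrix}5-\cos k&1+e^{-ik}\\1+e^{ik}&1\end{pmatrix}. \tag{24}$$

Let $\cos k\le0$. If $S=0$ or $S\ge3$, then $\chi_{-1}=0$, and (21) gives $H(k)\ge5/6$.

If $S=2$, add the term $|g_0|^2$ to (24). The diagonal entries are then at least $4/3$, and the off-diagonal entry has modulus at most $\sqrt2/3$. Since $(4-\sqrt2)/3>5/6$, we again have $H(k)\ge5/6$.

If $S=1$, (21) gives $H(k)\ge5/6$ on the vectors orthogonal to $\Phi$. By the min-max principle, the spectral subspace below $5/6$ consists of at most one triplet. By (21), (23) and the bound on $\ell_1$, its energy is at least $\mathcal E_k((29-11\cos k)/27)$.

To show that the triplet exists, compress $H(k)$ to the span of $\Phi,z_0,z_1$. By (3), (5) and (6), the resulting matrix is tridiagonal, with diagonal
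$$\epsilon_0,\qquad\tfrac{47}{27},\qquad\tfrac{190}{99}.$$
The squared moduli of its off-diagonal entries are $\frac2{27}\epsilon_0$ and $\frac{125}{594}(1+\cos k)$. The first two vectors give the upper bound $\mathcal E_k(47/27)$.

At $E=0.831$, elimination of $z_1$ leaves the determinant
$$(\epsilon_0-E)\Big[\frac{47}{27}-E-\frac{125(1+\cos k)}{594(190/99-E)}\Big]-\frac{2\epsilon_0}{27}.$$
This is a quadratic in $\cos k$. Its coefficients, in increasing degree, are $-0.00058\ldots$, $0.338\ldots$ and $-0.107\ldots$. It is therefore negative for $\cos k\le0$, so there is spectrum below $0.831<5/6$.

The eigenvalue is simple and isolated in its spin sector. The $k$-dependent part of (4) is bounded and analytic, so $\epsilon(k)$ is analytic. This proves part (a).

For the normalized eigenvector, the component of the eigenvalue equation along $\Phi$, together with (23), gives $B_k=\epsilon^2Z/\epsilon_0$. Then (21) implies
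$$\epsilon\ge\frac{\epsilon^2}{\epsilon_0}Z+\frac56(1-Z).$$
Since $\epsilon\le\epsilon_0$, this is the first inequality of part (b). The value at $k=\pi$ follows from part (c).

The state $S_j^a\Omega$ is proportional to a difference of two adjacent triplet bonds [5]. The dynamical structure factor therefore has a delta peak at $\epsilon(k)$, carrying the fraction $Z(k)$ of its weight, and it has no other weight below $5/6$.

The domain-wall property found in Ref. [5] also holds for the exact states. Consider the string operator [14]
$$\sigma_{ij}^b=-S_i^b\exp\Big(i\pi\sum_{i<l<j}S_l^b\Big)S_j^b$$
in a state that differs from $\Omega$ only between $i$ and $j$. Each of $S_i^b$ and $S_j^b$ compresses to $\frac23\sigma^b$ on the corresponding end spin. Since $e^{i\pi s^b}=i\sigma^b$,
$$\langle\sigma_{ij}^b\rangle=\tfrac49\langle e^{i\pi S_{\rm tot}^b}\rangle .$$
By density this holds for every state as $i\to-\infty$ and $j\to\infty$. A wave packet of the exact branch with Cartesian polarization $a$ thus reverses the two string orders with $b\ne a$ and preserves the third.

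## VI. The gap

For $\cos k\ge0$ we use (22). In the sector $S=2$, the form $B_k+|g_0|^2$ is bounded below by $\frac43-\frac23$. In the sector $S=1$, its lowest eigenvalue exceeds $7/12$, because
$$(\epsilon_0-\tfrac7{12})(\tfrac{29}{27}-\tfrac7{12})>\tfrac2{27}\epsilon_0\qquad\text{for }\epsilon_0\ge\tfrac{25}{27}.$$
The other sectors have $\chi_{-1}=0$. Hence $H(k)\ge7/12$.

Now let $\cos k\le0$ and $S=1$. By (21), the compression $\tilde H_k$ of $H(k)$ to $\bigoplus_{m\ge1}K_m$ is at least $5/6$. The vector $\Phi$ does not couple to this subspace, while $z_0$ couples to it through
$$r_k=\alpha\beta(e^{ik}J_L+J_R)z_0 .$$
For $E<5/6$ define the successive Schur complements
$$\delta_k(E)=\tfrac{47}{27}-E-\Sigma_k(E),\qquad\Lambda_k(E)=\epsilon_0(k)\Big(1-\frac2{27\,\delta_k(E)}\Big)-E,$$
where $\Sigma_k(E)=\langle r_k,(\tilde H_k-E)^{-1}r_k\rangle$. Inequality (21) gives $\delta_k\ge\frac{29}{27}-E>0$. It follows that $\Lambda_k(E)$ has the sign of $\epsilon(k)-E$.

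Let $\mathbf S_L$ and $\mathbf S_R$ denote the two spins $3/2$. Then
$$\langle J_Lz_0,J_Rz_0\rangle=-\tfrac4{15}\langle\mathbf S_L\cdot\mathbf S_R\rangle=\tfrac{11}{15}.$$
Hence $\|r_k\|^2\le5/18$ and $\|r_\pi\|^2=2/27$.

### A. The value at $k=\pi$

The unit vector $\hat r=r_\pi/\|r_\pi\|$ is proportional to $\sum_a(S_L^a+S_R^a)z_0\otimes e_a$. It is the only vector of our sector in $K_1$ that is symmetric under exchange of the two spins $3/2$, and it satisfies
$$J_R^*\hat r=-J_L^*\hat r=\sqrt{2/15}\;z_0,\qquad\langle\hat r,\mathbf S_L\cdot\mathbf S_1\,\hat r\rangle=-\tfrac12 .$$
These relations fix its weights on spins $\frac12,\frac32,\frac52$ of $D\otimes V$ as $\frac5{12},\frac2{15},\frac9{20}$.

The $K_1$ block of $\tilde H_\pi$ is
$$\tfrac53+\tfrac16(J_LJ_L^*+J_RJ_R^*)+\Pi_L+\Pi_R .$$
It commutes with the exchange, so $\hat r$ is an eigenvector of this block, with eigenvalue $\frac53+\frac2{45}+\frac9{10}=\frac{47}{18}$.

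The $K_2$ component of $\tilde H_\pi\hat r$ is $\alpha\beta(J_R-J_L)\hat r$. Since $\langle J_L\hat r,J_R\hat r\rangle=\langle J_R^*\hat r,J_L^*\hat r\rangle=-2/15$, its squared norm is $17/54$.

These two moments bound the resolvent in a standard way. The lower bound below is Jensen's inequality. For the upper bound, put $Y=\tilde H_\pi-5/6\ge0$, and use the Cauchy–Schwarz inequality in the form $Y\ge|Y\hat r\rangle\langle Y\hat r|/\langle\hat r,Y\hat r\rangle$. Adding $g=5/6-E$ and inverting, we find
$$\frac{2/27}{47/18-E}\le\Sigma_\pi(E)\le\frac2{27g}\cdot\frac{g+17/96}{g+17/96+16/9}.$$

At $E=0.35003$ this gives $\Sigma_\pi<0.04152$ and $\delta_\pi>1.34919$. Therefore
$$\Lambda_\pi=\frac{10}{27}-E-\frac{20}{729\,\delta_\pi}>0.020340-0.020335>0 .$$
At $E=0.35017$ it gives $\Sigma_\pi>0.03276$ and $\delta_\pi<1.35782$, so that $\Lambda_\pi<0.020201-0.020204<0$. Thus
$$0.35003<\epsilon(\pi)<0.35017 .$$

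### B. The position of the minimum

Fix $E=\epsilon(\pi)$. Then $\delta_k>0.72$ and $\delta_\pi>1.34$. For $\cos k\le0$ we have
$$\|(\tilde H_k-E)^{-1}\|\le2.1,\qquad\|r_k\|\le0.53 .$$
The first two $k$-derivatives of $r_k$ have norm at most $0.38$, and those of $\tilde H_k$ have norm at most $0.75$. Differentiating twice,
$$|\partial_k^2\Sigma_k|\le2(0.38)(0.53+0.38)(2.1)+4(0.38)(0.53)(2.1)^2(0.75)+(0.53)^2\big[2(2.1)^3(0.75)^2+(2.1)^2(0.75)\big]<8 .$$

Time reversal makes $\Sigma_k$ even about $\pi$. With $k=\pi+\kappa$, it follows that $\delta_\pi-\delta_k\le4\kappa^2$. Since $\Lambda_\pi(E)=0$,
$$\Lambda_k(E)=\frac59(1-\cos\kappa)\Big(1-\frac2{27\delta_k}\Big)-\frac{20}{729}\,\frac{\delta_\pi-\delta_k}{\delta_k\delta_\pi}.$$
For $|\kappa|\le\pi/2$ we have $1-\cos\kappa\ge4\kappa^2/\pi^2$, and hence
$$\Lambda_k(E)\ge0.20\,\kappa^2-0.12\,\kappa^2 .$$
Thus $\epsilon(k)>\epsilon(\pi)$ for $k\ne\pi$. This completes the proof of part (c).

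## VII. Conclusion

We have proved that the lowest excitation of the infinite valence-bond-solid chain is one isolated triplet at every momentum with $|k|\ge\pi/2$. In this range there is no continuum and no other level, of any spin, below $5/6$. At $k=\pi$ the separation from the rest of the spectrum exceeds $0.48$, and the exact state has more than 96% of its weight on the hidden domain wall of Ref. [5]. The lower bound on the bulk gap is raised from $0.34976$ to $0.35003$.

Our estimates concern the infinite chain, whereas the bound of Ref. [10] also covers finite rings. We have not located the momentum at which the branch meets the continuum, and we have not proved the ratios $1:2:3$ between the thresholds observed in Ref. [5].
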